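\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Optimal genus bounds and $0.5$-solvable cobordisms]{Generalized Seifert forms, optimal genus bounds and $0.5$-solvable cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
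Conway, Nagel and Toffoli bounded the complexity of a cobordism between colored links by means of the multivariable signature and nullity, and showed that $0.5$-solvable cobordisms preserve these invariants. We extend both results to a single inequality, and we determine the largest genus bound that generalized Seifert forms can provide. In particular, two ordered links are $0.5$-solvable cobordant if and only if they are concordant to links with the same generalized Seifert forms. It follows that Kim's theorems on Alexander polynomials and Blanchfield forms extend from $1$-solvable to $0.5$-solvable cobordisms.
\end{abstract}
\maketitle

\section{Introduction}

A $\mu$-colored link is an oriented link $L\subset S^3$ partitioned into nonempty sublinks $L_1,\dots,L_\mu$. It is \emph{ordered} if each $L_i$ is a knot. Every colored link bounds a C-complex $S$, that is, a union of Seifert surfaces for the $L_i$ which meet only in clasps. Pushing cycles off $S$ in the $2^\mu$ possible ways produces the \emph{generalized Seifert forms} on $H_1(S)$. These determine the multivariable signature and nullity
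\[ \sigma_L,\eta_L\colon \T^\mu=(S^1\sm\{1\})^\mu\to\Z \]
of Cimasoni and Florens~\cite{CF}.

Set $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ and $U=\{p\in\Lambda\mid p(1,\dots,1)=\pm1\}$, and let $\T^\mu_!$ consist of the points of $\T^\mu$ at which no element of $U$ vanishes. For a union $\Sigma=\Sigma_1\cup\dots\cup\Sigma_\mu$ of surfaces with $c$ double points, write $\|\Sigma\|=c-\sum_i\chi(\Sigma_i)$. Conway, Nagel and Toffoli~\cite[Theorem 1.2]{CNT} proved that a colored cobordism $\Sigma\subset S^3\times I$ from $L$ to $L'$ satisfies
\begin{equation}\label{eq:CNT}
|\sigma_L(\omega)-\sigma_{L'}(\omega)|+|\eta_L(\omega)-\eta_{L'}(\omega)|\le\|\Sigma\| \qquad\text{for all }\omega\in\T^\mu_!.
\end{equation}
They also proved that the left-hand side vanishes for links that are $0.5$-solvable cobordant in the sense of Cha~\cite{Cha}; see~\cite[Theorem 1.5]{CNT}. Since then, \eqref{eq:CNT} has been extended to other $4$-manifolds~\cite{CN}, and further concordance invariants of an abelian nature have been found~\cite{CFP,CCS,Simian}. Our aim is to find the best bound of this kind, and to describe exactly which concordance invariants are preserved by $0.5$-solvable cobordisms.

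In this paper, a \emph{colored cobordism} from $L$ to $L'$ is a pair $(V,\Sigma)$. Here $V$ is a compact connected oriented topological $4$-manifold with $\partial V=-S^3\sqcup S^3$ and $H_1(V)=0$. Each $\Sigma_i$ is a properly embedded, locally flat, oriented surface with boundary $-L_i\sqcup L_i'$, and is trivial in $H_2(V,\partial V)$. The $\Sigma_i$ meet transversally in double points, and each of their components meets both boundary spheres. For $V=S^3\times I$, this is the notion used in~\eqref{eq:CNT}.

The exterior $W$ of $\Sigma$ has a $\Z^\mu$-cover, and hence an intersection form $\lambda$ on $H_2(W;\Lambda)$. We call $l_1,\dots,l_r\in H_2(W;\Lambda)$ an \emph{isotropic family of rank $r$} if $\lambda(l_i,l_j)=0$ for all $i,j$ and the images of the $l_i$ are part of a basis of $H_2(V)$.

\begin{theorem}\label{thm:Bound}
If a colored cobordism $(V,\Sigma)$ from $L$ to $L'$ has an isotropic family of rank $r$, then for all $\omega\in\T^\mu_!$,
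\[ |\sigma_{L'}(\omega)-\sigma_L(\omega)+\sign V|+|\eta_{L'}(\omega)-\eta_L(\omega)|\le\|\Sigma\|+\beta_2(V)-2r. \]
\end{theorem}

For $r=0$ and connected $\Sigma_i$, this is due to Conway and Nagel~\cite[Theorem 3.8]{CN}. We say that $(V,\Sigma)$ is \emph{$0.5$-solvable} if it has an isotropic family of rank $\frac12\beta_2(V)$, which forces $\sign V=0$. Define
\[ d(L,L')=\min\{\|\Sigma\| \mid (V,\Sigma)\text{ is a $0.5$-solvable colored cobordism from $L$ to $L'$}\}. \]
Theorem~\ref{thm:Bound} shows that $d(L,L')$ lies between the two sides of~\eqref{eq:CNT}. As $d$ vanishes on $0.5$-solvable cobordant links, this contains both theorems of~\cite{CNT}.

Our main result goes in the opposite direction. We call two colored links \emph{S-equivalent} if they bound C-complexes related by a homeomorphism which preserves colors, orientations, signs of clasps and the generalized Seifert forms.

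\begin{theorem}\label{thm:Main}
Let $(V,\Sigma)$ be a $0.5$-solvable colored cobordism from $L$ to $L'$. Then there are colored links $J,J'\subset S^3$ such that
\begin{enumerate}
\item there is a smooth colored cobordism $\Sigma'\subset S^3\times I$ from $L$ to $J$ which is homeomorphic to $\Sigma$, respecting colors;
\item $J$ and $J'$ are S-equivalent;
\item $J'$ is smoothly concordant to $L'$.
\end{enumerate}
Conversely, if $\Sigma'\subset S^3\times I$ is a colored cobordism from $L$ to $J$ and (2) and (3) hold, then there is a $0.5$-solvable colored cobordism from $L$ to $L'$ whose surface is homeomorphic to $\Sigma'$.
\end{theorem}

By a \emph{Seifert bound} we mean a pseudometric $\delta$ on $\mu$-colored links which vanishes on S-equivalent pairs and satisfies $\delta(L,L')\le\|\Sigma\|$ for every smooth colored cobordism $\Sigma\subset S^3\times I$ from $L$ to $L'$. The left-hand side of~\eqref{eq:CNT} is an example.

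\begin{corollary}\label{cor:Optimal}
The function $d$ is the largest Seifert bound. In particular, every Seifert bound also holds for locally flat cobordisms, and vanishes on $0.5$-solvable cobordant links.
\end{corollary}

The bound $d$ can be arbitrarily large on links with identical signature and nullity functions; see Example~\ref{ex:Gap}. The case $\|\Sigma\|=0$ of Theorem~\ref{thm:Main} characterizes $0.5$-solvable cobordism. A \emph{doubled delta move} is a delta move performed on three bands, each made of two oppositely oriented strands of one color.

\begin{corollary}\label{cor:Classification}
For ordered links $L$ and $L'$, the following are equivalent:
\begin{enumerate}
\item $L$ and $L'$ are $0.5$-solvable cobordant;
\item $L$ and $L'$ are smoothly concordant to S-equivalent links;
\item $L$ and $L'$ are related by concordances and doubled delta moves.
\end{enumerate}
The same holds for arbitrary colorings if (1) is replaced by $d(L,L')=0$.
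\end{corollary}

Thus a concordance invariant of ordered links is invariant under $0.5$-solvable cobordism if and only if it is invariant under S-equivalence. The first two statements below were proved for $1$-solvable cobordant links by Kim~\cite[Theorems B and C]{Kim}, and their $0.5$-solvable versions are recorded as open in the introduction of~\cite{CCS}. The third was proved for concordant links in~\cite[Theorem 5.2]{CFP}.

\begin{corollary}\label{cor:Invariants}
If two ordered links are $0.5$-solvable cobordant, then
\begin{enumerate}
\item their first non-zero Alexander polynomials agree up to norms;
\item their Blanchfield forms over $\Lambda[(1-t_1)^{-1},\dots,(1-t_\mu)^{-1}]$ are Witt equivalent;
\item their extended signatures and nullities agree at every $\omega\in(S^1)^\mu$ at which no element of $U$ vanishes.
\end{enumerate}
\end{corollary}

\begin{remark}
For knots, Theorem~\ref{thm:Main} is essentially contained in the work of Levine~\cite{Levine}, Taylor~\cite{Taylor} and Cochran-Orr-Teichner~\cite{COT}. Doubled delta moves are due to Naik and Stanford~\cite{NS}. For links, Martin classified $0$-solvability by band-pass moves~\cite{Martin} and showed that doubled delta moves preserve $0.5$-solvability~\cite{MartinThesis}. Davis, Harvey and Park~\cite{DHP} used these moves to obtain a sufficient condition for $0.5$-solvability in terms of C-complexes. The new content of Theorem~\ref{thm:Main} is its first half, which holds for all links and all surfaces.
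\end{remark}

\begin{remark}
The concordance in Theorem~\ref{thm:Main}(3) cannot be omitted. Let $L'$ be the unknot and let $L$ be algebraically slice but not topologically slice~\cite{CG}. Then $d(L,L')=0$, whereas all knots S-equivalent to $L'$ are topologically slice~\cite{FQ}. Note also that, although $d$ is determined by generalized Seifert forms, we do not give an algorithm for computing it.
\end{remark}

\medbreak
Section~\ref{sec:Bound} proves Theorem~\ref{thm:Bound}. Section~\ref{sec:Null} describes S-equivalence by null moves and uses them to simplify surgery presentations. Section~\ref{sec:Main} proves Theorem~\ref{thm:Main} and its corollaries.

\section{Colored cobordisms and the genus bound}\label{sec:Bound}

In Section~\ref{sub:Setup}, we compare our definitions with those of~\cite{CNT}. In Section~\ref{sub:ProofBound}, we prove Theorem~\ref{thm:Bound}. Homology has integer coefficients unless we say otherwise.

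\subsection{Set-up}\label{sub:Setup}
The exterior $X_L$ of a colored link in a homology sphere carries an epimorphism $\phi\colon H_1(X_L)\to\Z^\mu=\langle t_1,\dots,t_\mu\rangle$, given by the linking numbers with the $L_i$. Let $(V,\Sigma)$ be a colored cobordism with exterior $W$. Then $\partial W=X_L\cup P\cup X_{L'}$, where $P$ is a plumbed $3$-manifold, and $H_1(W)$ is generated by meridians. By the exact sequence
\[ 0\to H^1(W)\to H^2(V,W)\cong H_2(\Sigma,\partial\Sigma)\to H_2(V,\partial V), \]
the triviality of the classes $[\Sigma_i]$ is equivalent to the existence of a homomorphism $\phi\colon H_1(W)\to\Z^\mu$ sending the meridians of $\Sigma_i$ to $t_i$. A tilde will denote the cover determined by $\phi$.

The links $L$ and $L'$ are \emph{$0.5$-solvable cobordant}~\cite[Section 5.2]{CNT} if there is a compact connected $4$-manifold $W$ with the following properties. Its boundary is $-X_L\cup X_{L'}$, where the gluing matches meridians, longitudes and colors. Both inclusions induce isomorphisms onto $H=H_1(W)$. Finally, there are classes $l_1,\dots,l_r\in H_2(W;\Z[H])$ with vanishing intersections, where $2r\ge\rk H_2(W,X_L)$, and classes $d_j\in H_2(W)$ with integral intersection numbers $l_i\cdot d_j=\delta_{ij}$.

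\begin{lemma}\label{lem:Compare}
The function $d$ is a pseudometric. It vanishes on $0.5$-solvable cobordant links, and for ordered links the converse holds.
\end{lemma}
\begin{proof}
Any two $\mu$-colored links are cobordant in $S^3\times I$, and $0.5$-solvable colored cobordisms can be reversed and stacked. Moreover $\|\Sigma\|\ge0$, with equality exactly for disjoint annuli. This proves the first claim.

Given $W$ as above, glue in $L\times D^2\times I$ along the boundary tori. This gives a colored cobordism $(V,L\times I)$ with $H_2(V)\cong H_2(W,X_L)$. Because of the duals $d_j$, the images of the $l_i$ in $H_2(W;\Lambda)$ form an isotropic family. Its rank is $\frac12\beta_2(V)$, since the form of $V$ is unimodular.

Conversely, let the links be ordered and let $(V,\Sigma)$ be $0.5$-solvable with $\|\Sigma\|=0$. Then $\phi$ is an isomorphism on $H_1(W)$. The product $P$ matches the longitudes, as the longitude of the $i$-th component is characterized by the vanishing of the $i$-th coordinate of $\phi$. The duals exist because $H_2(W)\to H_2(W,X_L)\cong H_2(V)$ is onto and the form of $V$ is unimodular.
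\end{proof}

\subsection{Proof of the inequality}\label{sub:ProofBound}
We start with a variant of a well-known determinant argument; compare~\cite{COT,NP,Viro}.

\begin{lemma}\label{lem:Rank}
Let $\Lambda\to\F$ be a homomorphism to a field which kills no element of $U$. Let $(V,\Sigma)$ be a colored cobordism, and let $X$ be $X_L$ or $X_{L'}$. Then $H_*(W,X;\F)$ is concentrated in degree $2$, where it has dimension $\chi(W)=\|\Sigma\|+\beta_2(V)$. The image of an isotropic family in $H_2(W,X;\F)$ is linearly independent.
\end{lemma}
\begin{proof}
Let $D$ be a finite free $\Lambda$-complex such that $H_*(\Z\otimes_\Lambda D)$ is torsion-free. Each differential of $\Z\otimes_\Lambda D$ has torsion-free cokernel. If it has rank $k$, its $k\times k$ minors therefore generate $\Z$. An integral combination of the corresponding minors over $\Lambda$ lies in $U$, so the rank over $\F$ is at least $k$. Hence
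\begin{equation}\label{eq:Rank}
\dim H_i(\F\otimes_\Lambda D)\le\rk H_i(\Z\otimes_\Lambda D).
\end{equation}

Say $X=X_L$. Each component of each $\Sigma_i$ meets both links, so $H_i(W,X_L)$ and $H_i(W,P\cup X_{L'})$ vanish for $i\le1$. By duality, $H_*(W,X_L)$ is free and concentrated in degree $2$. We also have $\chi(X_L)=0$ and $\chi(W)=\chi(V)-\chi(\Sigma)=\beta_2(V)+\|\Sigma\|$. The first claim follows from~\eqref{eq:Rank}, applied to a finite free model of $C_*(W,X_L;\Lambda)$.

An isotropic family defines a chain map to this complex from $\Lambda^r$, placed in degree $2$. Its members are part of a basis of $H_2(W,X_L)$, since they map to part of a basis of $H_2(V,S^3)\cong H_2(V)$. The mapping cone thus has free integral homology concentrated in degree $2$. By~\eqref{eq:Rank}, its third homology over $\F$ vanishes, which gives the second claim.
\end{proof}

For $\omega\in\T^\mu$, let $\C^\omega$ be the coefficient system given by $t_i\mapsto\omega_i$, and let $\sign_\omega$ be the twisted signature. We use three facts from~\cite{CNT}.
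\begin{itemize}
\item[(a)] We have $\eta_L(\omega)=\dim H_1(X_L;\C^\omega)$ and $\sigma_L(\omega)=\sign_\omega W_F$, where $W_F$ is the exterior of any colored bounding surface $F\subset D^4$ for $L$ \cite[Propositions 3.4 and 3.5]{CNT}.
\item[(b)] The inclusion $X_L\sqcup X_{L'}\subset\partial W$ is a $\C^\omega$-homology equivalence, and $\sign_\omega$ is additive under gluing along link exteriors \cite[Lemma 3.10 and Proposition 2.13]{CNT}.
\item[(c)] Let $Z$ be a $4$-manifold over $\Z^\mu$ bounded by a plumbing of trivial circle bundles over closed connected surfaces. Suppose that each fiber maps to some $t_i$, and that the signs of the edges between any two vertices add up to zero. Then $\sign_\omega Z=\sign Z$ \cite[Proposition 4.10]{CNT}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:Bound}]
Cap off $(V,\Sigma)$ with colored bounding surfaces having one component of each color. We obtain closed connected null-homologous surfaces in a closed $4$-manifold. Their exterior $Z$ satisfies the hypotheses of (c). Their neighborhood has trivial intersection form, so $\sign Z=\sign V$. With (a) and (b), this gives
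\begin{equation}\label{eq:Sign}
\sign_\omega W=\sigma_{L'}(\omega)-\sigma_L(\omega)+\sign V.
\end{equation}

For the rest of the proof, coefficients are in $\C^\omega$. Set $\eta=\eta_L(\omega)$, $\eta'=\eta_{L'}(\omega)$ and $b=\dim H_1(W)$. The groups $H_0$ of $W$, $X_L$ and $X_{L'}$ vanish. Since $\chi(X_L)=0$, we have $\dim H_2(X_L)=\eta$, and similarly for $L'$. Lemma~\ref{lem:Rank} implies that $H_1(W,\partial W)=0$, so $H_3(W)=0$ by duality. Hence $\dim H_2(W)=\chi(W)+b$.

The radical $R$ of the intersection form is the image of $H_2(\partial W)\to H_2(W)$. The kernel of this map is $H_3(W,\partial W)$, which has dimension $b$. Therefore
\[ \dim R=\eta+\eta'-b. \]
Let $\mathcal L\subset H_2(W)$ be the span of the isotropic family. By Lemma~\ref{lem:Rank}, it has dimension $r$, and the image of $H_2(X_L)$ is an $\eta$-dimensional subspace of $R$ which meets $\mathcal L$ trivially. The same holds for $L'$, so $\dim(\mathcal L\cap R)\le\min(\eta,\eta')-b$. The image of $\mathcal L$ is isotropic for the nonsingular form on $H_2(W)/R$, whence
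\begin{align*}
|\sign_\omega W|&\le\big(\chi(W)+2b-\eta-\eta'\big)-2\big(r-\min(\eta,\eta')+b\big)\\
&=\chi(W)-2r-|\eta-\eta'|.
\end{align*}
Together with~\eqref{eq:Sign}, this proves the theorem.
\end{proof}

\section{Null moves and S-equivalence}\label{sec:Null}

Section~\ref{sub:Null} recalls null moves, and Section~\ref{sub:Ccomplex} shows that they generate S-equivalence. In Section~\ref{sub:Framed}, we find two operations on framed links whose effect after surgery is a sequence of null moves. Section~\ref{sub:Cancel} uses them to construct concordances.

\subsection{Null moves}\label{sub:Null}
Let $M$ be a compact connected oriented $3$-manifold with an epimorphism $\phi\colon H_1(M)\to\Z^\mu$. The \emph{lagrangian} of a handlebody $E$ is the kernel of $H_1(\partial E)\to H_1(E)$. The next definition is a form of the null move of Garoufalidis and Rozansky~\cite{GR}.

\begin{definition}
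A \emph{null move} removes from the interior of $M$ a handlebody $E$ on which $\phi$ vanishes, and glues in a handlebody $E'$ with the same boundary and the same lagrangian. Two colored links in homology spheres are \emph{null-equivalent} if they are related by null moves in their exteriors.
\end{definition}

The group $H_1(M)$ is the quotient of $H_1(M\sm\operatorname{int}E)$ by the lagrangian. A null move thus preserves $H_1(M)$ and $\phi$, and its inverse is a null move. A $2$-chain whose boundary misses $E$ meets $\partial E$ in an element of the lagrangian, so its part in $E$ can be replaced by a chain in $E'$. Hence linking numbers of cycles outside $E$ are preserved. Since $E$ lifts to disjoint copies of itself in $\wt M$, the same arguments show that null moves preserve the Alexander module and the Blanchfield form.

Handlebodies have one-dimensional spines, so they can be isotoped off one another and off any graph. In particular, a sequence of null moves can be performed simultaneously, along disjoint handlebodies in $M$. We compare lagrangians as follows.

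\begin{lemma}\label{lem:Linking}
Let $f,f'$ be orientation-preserving embeddings of a compact $3$-manifold $Q$ in $S^3$. For disjoint cycles $x,y$ in $Q$, the difference $\lk(fx,fy)-\lk(f'x,f'y)$ depends only on their classes in $H_1(Q)$. If it always vanishes, then the same classes of $H_1(\partial Q)$ die in the exteriors of $f(Q)$ and $f'(Q)$.
\end{lemma}
\begin{proof}
Adding the boundary of a chain in $Q$ to $x$ changes both terms by the intersection number of that chain with $y$, and similarly for $y$. By Alexander duality, a cycle in $\partial Q$ dies in the exterior if and only if it has zero linking number with every cycle in the interior of $Q$.
\end{proof}

We shall apply this to two framed tangles $T,T'$ in a handlebody $B$ whose arcs join the same framed endpoints. Embed $B$ in $S^3$ and set $Q=\overline{S^3\sm B}\cup\nu T$. Then $T'$ defines a second embedding of $Q$, and the exteriors of the two embeddings are the exteriors of $T$ and $T'$ in $B$.

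\subsection{C-complexes}\label{sub:Ccomplex}
For knots, the following result is due to Naik-Stanford~\cite{NS} and Garoufalidis-Rozansky~\cite{GR}. Related arguments for links appear in~\cite{Gee,DR,DHP}.

\begin{proposition}\label{prop:S}
For colored links $L,L'\subset S^3$, the following are equivalent:
\begin{enumerate}
\item $L$ and $L'$ are S-equivalent;
\item $L$ and $L'$ are related by doubled delta moves;
\item $L$ and $L'$ are null-equivalent.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1). The homeomorphism $S\to S'$ of C-complexes extends to regular neighborhoods, so we have two embeddings of a neighborhood $Q$ of $S$. As the generalized Seifert forms agree, Lemma~\ref{lem:Linking} shows that all linking numbers in $Q$ agree. Cut the surfaces of $S$ along proper arcs missing the clasps into discs, each containing at most one clasp. This writes $Q$ as a union of balls and of $1$-handles, each handle containing one band of $S$. Merge the balls into one, using some of the handles and, if $Q$ is disconnected, auxiliary tubes. After an isotopy, the two embeddings agree on this ball.

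The remaining handles form two framed string links in the complementary ball, with the same linking and self-linking numbers. String links with the same linking numbers are related by delta moves~\cite[Theorem C]{NS}; see also~\cite{MN}. These moves preserve self-linking numbers and act on $L$ as doubled delta moves. This proves (2).

A delta move exchanges two trivial three-string tangles in a ball and preserves linking numbers. Their exteriors are handlebodies, with the same lagrangian by Lemma~\ref{lem:Linking}. As $\phi$ vanishes on the meridians of the bands, (2) implies (3).

Assume (3), and let $E\subset X_L$ be a disjoint union of handlebodies supporting the null moves. It suffices to find a C-complex disjoint from $E$, since it survives the moves with unchanged linking numbers. The map $X_{L_i}\to S^1$ given by linking with $L_i$ is null-homotopic on $E$. Hence $L_i$ has a Seifert surface $S_i$ missing $E$, with no closed components. Put the $S_i$ in general position.

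Following~\cite{Cimasoni}, we shrink $S_i$ by deleting neighborhoods of arcs which start on $\partial S_i$, end in its interior and miss the other sublinks. This changes $L$ by an isotopy away from $E$. We first delete all triple points in this way. Suppose that some $S_i$ then contains a double curve disjoint from $\partial S_i$, that is, a circle or a ribbon intersection. Each component of the complement in $S_i$ of the double arcs meeting $\partial S_i$ contains a piece of $\partial S_i$. So some interior double curve can be reached from $\partial S_i$ by an arc meeting no other double curve. Cutting through it turns a circle into a ribbon intersection, and a ribbon intersection into two clasps. After finitely many steps only clasps remain.
\end{proof}

The next lemma is the analogue of Martin's result~\cite[Proposition 7.2]{MartinThesis}.

\begin{lemma}\label{lem:Easy}
If $L$ and $L'$ are S-equivalent, then $d(L,L')=0$.
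\end{lemma}
\begin{proof}
It is enough to treat one doubled delta move. This move is surgery on a Y-clasper~\cite{Habiro}, that is, on a $0$-framed link with six components. Three of them form Borromean rings in a ball disjoint from $L$. Each of the other three is a meridian of one band, with a finger that enters the ball and hooks one ring. Let $V$ be the trace of this surgery and let $\Sigma=L\times I$. The map $\phi$ extends over $W$, as it vanishes on all six curves. The three rings, capped off in the ball and in their $2$-handles, give an isotropic family $l_1,l_2,l_3$.
\end{proof}

\subsection{Moves on framed links}\label{sub:Framed}
Let $C=\bigcup_iC_i\subset M$ be an oriented framed link with $\phi(C_i)=0$ for all $i$. The result $M_C$ of surgery inherits a map to $\Z^\mu$. Fix lifts $\wt C_i\subset\wt M$, to be carried along by all the operations below.

Let $F\subset M$ be a punctured torus on which $\phi$ vanishes. Suppose that $F\cap C$ is an arc $a\subset\partial F$, along which the framing is normal to $F$. A \emph{commutator move} replaces $a$ by the complementary arc of $\partial F$, again framed by the normal to $F$. Taking for $F$ a thickened wedge of two loops, we can multiply the homotopy class of a component by any commutator of two elements of $\pi_1(\wt M)$.

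A \emph{crossing change} is a regular homotopy of the framed link which pushes one strand along an arc and through another strand. It has a sign. It also has a \emph{label} $(i,j,g)$, where $g\in\Z^\mu$, recording that $\wt C_i$ passes through $g\wt C_j$. We identify the labels $(i,j,g)$ and $(j,i,g^{-1})$. A sequence of crossing changes and isotopies is \emph{balanced} if, for each label, the signs add up to zero.

\begin{lemma}\label{lem:Moves}
If $C$ and $C'$ are related by a commutator move or by a balanced sequence, then $M_C$ and $M_{C'}$ are related by null moves, relative to their boundary.
\end{lemma}
\begin{proof}
For a commutator move, let $B$ be a regular neighborhood of $F$. The old and the new arc are both boundary parallel in $B$, so their exteriors are handlebodies, on which $\phi$ vanishes. To apply Lemma~\ref{lem:Linking}, let $x$ and $y$ cross $B$ along copies of the arc which lie at distinct heights over $F$. The move changes each of these cycles by boundaries of parallel copies of $F$ that miss the other cycle. So the lagrangians agree.

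By general position, the crossing changes of a balanced sequence can be made along disjoint arcs, and hence in any order. Order them in consecutive pairs, each a negative change followed by a positive one with the same label. The links before and after such a pair both arise from the intermediate link by a positive crossing change. It is therefore enough to compare the results of two positive crossing changes on one link $C$, along disjoint arcs $\gamma$ and $\gamma'$ that both lift to arcs from $\wt C_i$ to $g\wt C_j$.

Suppose first that there are disjoint arcs $a\subset C_i$ and $a'\subset C_j$ joining, respectively, the initial points and the terminal points of $\gamma$ and $\gamma'$. The circle $a\cup\gamma\cup a'\cup\gamma'$ lifts to $\wt M$, so $\phi$ vanishes on its regular neighborhood $B$. Each crossing change produces a two-string tangle in $B$. This is a trivial tangle in a ball, to which a $1$-handle has been added along the unused arc. Its exterior is thus a handlebody. In the setting of Lemma~\ref{lem:Linking}, both crossing changes add $x_ay_{a'}+x_{a'}y_a$ to $\lk(x,y)$, where $x_a$ is the algebraic number of times that $x$ runs along $a$, and so on. Hence the two exteriors have the same lagrangian.

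The arcs $a,a'$ exist unless $i=j$ and initial and terminal points alternate on $C_i$. In that case, choose a third arc $\gamma''$ from $\wt C_i$ to $g\wt C_i$ whose projection starts next to the initial point of $\gamma$ and ends next to the terminal point of $\gamma'$. The previous paragraph applies to the pairs $\gamma,\gamma''$ and $\gamma'',\gamma'$.
\end{proof}

\subsection{From surgeries to concordances}\label{sub:Cancel}
Let $u=u_1\cup\dots\cup u_r\subset M$ be a framed link whose components have closed null-homologous lifts $\wt u_i$. Write $\wt u_j^{\,+}$ for the push-off of $\wt u_j$. The \emph{equivariant linking matrix} of $u$ is the hermitian matrix over $\Lambda$ with entries
\[ \sum_{g\in\Z^\mu}\lk(\wt u_i,g\wt u_j^{\,+})\,g. \]
A commutator move preserves this matrix, because each lift changes by the boundary of a surface missing all the push-offs. A crossing change with sign $\varepsilon$ and label $(i,j,g)$ adds
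\begin{equation}\label{eq:Change}
\varepsilon\,(gE_{ij}+g^{-1}E_{ji})
\end{equation}
to it, where the $E_{ij}$ are the matrix units.

\begin{proposition}\label{prop:Cancel}
Let $K\subset S^3$ be a colored link, and let $u\cup C\subset X_K$ be a framed link on whose components $\phi$ vanishes, where $u$ and $C$ have $r$ components each. Suppose that
\begin{enumerate}
\item the $\wt u_i$ are null-homologous in $\wt X_K$, and the equivariant linking matrix of $u$ is zero;
\item $\lk(u_i,C_j)=\pm\delta_{ij}$ in $S^3$.
\end{enumerate}
Then surgery along $u\cup C$ turns $K$ into a link in a homology sphere, and this link is null-equivalent to a link in $S^3$ that is smoothly concordant to $K$.
\end{proposition}
\begin{proof}
The linking matrix of $u$ in $S^3$ is the augmentation of the equivariant one, so it vanishes. By (2), the linking matrix of $u\cup C$ is unimodular, and surgery gives a homology sphere. We modify the framed link in two steps, using Lemma~\ref{lem:Moves}.

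\emph{Step 1: we make $u$ a $0$-framed unlink in a ball in $X_K$.} The moves in this step involve only strands of $u$. The link $C$ is carried along by the isotopies, and (2) persists. By (1), each $u_i$ lies in the commutator subgroup of $\pi_1(\wt X_K)$. Commutator moves therefore make every $u_i$ null-homotopic in $X_K$, and they preserve (1). Now a sequence of crossing changes and isotopies turns $u$ into an unlink in a ball. Its framings are even, by the augmentation of~\eqref{eq:Change}. Changing crossings in small curls, we make them zero.

The equivariant linking matrix vanishes at both ends of this sequence, so the terms~\eqref{eq:Change} add up to zero. The matrices $gE_{ij}+g^{-1}E_{ji}$ belonging to distinct labels are linearly independent over $\Z$. Hence the sequence is balanced.

\emph{Step 2: we make $C$ cancel $1$-handles.} Surgery on $u$ now gives $\widehat M=\#^r(S^1\times S^2)$, which we regard as the upper boundary of $S^3\times I$ with $r$ $1$-handles attached away from $K$. Let $M\subset\widehat M$ be the exterior of $K$. Call a link in $M$ \emph{dual} if it is isotopic in $\widehat M$ to a link whose $j$-th component meets the $i$-th belt sphere transversally in exactly $\delta_{ij}$ points. The isotopy is allowed to cross $K$.

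A dual link admits a crossing change, with any prescribed sign and label, after which it is still dual. Indeed, the complement of the belt spheres is connected, so we can make a crossing change of either sign between any two strands along an arc missing these spheres. Isotoping the arc across $K$ multiplies its label by any $t_k^{\pm1}$, and does not affect the isotopy class in $\widehat M$ of the result.

The group $\pi_1(\widehat M)$ is free on the loops $x_1,\dots,x_r$ through the $1$-handles. By (2), $C_j$ represents $x_j^{\pm1}$ times a product of commutators. Every element of $\pi_1(\widehat M)$ is represented by a loop in $M$ on which $\phi$ vanishes, since we may add meridians of $K$. After commutator moves, $C_j$ is therefore homotopic in $\widehat M$ to $x_j^{\pm1}$. A sequence of crossing changes in $M$ then makes $C$ dual. By the previous paragraph, we can continue it to a balanced sequence which ends with a dual link.

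Attach $2$-handles along this last link. They cancel the $1$-handles, so the resulting $4$-manifold is diffeomorphic to $S^3\times I$, relative to its lower boundary. All handles were attached away from $K$, and $K\times I$ is the required concordance.
\end{proof}

\section{Realization of $0.5$-solvable cobordisms}\label{sec:Main}

In Section~\ref{sub:Normal}, we put a $0.5$-solvable colored cobordism in a normal form. In Section~\ref{sub:ProofMain}, we represent its isotropic family by a framed link and apply Proposition~\ref{prop:Cancel} at both ends. Section~\ref{sub:Applications} contains the applications.

\subsection{A normal form}\label{sub:Normal}
A smooth colored cobordism from $L$ to $L'$ is in \emph{normal form} if it consists of the following three parts.
\begin{itemize}
\item Births lead from $L$ to a split union $K=L\sqcup O$ with a colored unlink.
\item Next, $2$-handles are attached along a framed link $C\subset X_K$, while band moves and crossing changes are performed on $K$. These operations have disjoint supports and lead to a split union $K'=L'\sqcup O'\subset S^3$.
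\item Deaths of the components of the unlink $O'$ lead to $L'$.
\end{itemize}

\begin{lemma}\label{lem:Normal}
A $0.5$-solvable colored cobordism can be replaced by one in normal form, which is still $0.5$-solvable and has the same ends and a homeomorphic surface.
\end{lemma}
\begin{proof}
If the Kirby-Siebenmann invariant of $W$ is nonzero, we kill it by taking a connected sum with $*\C P^2\#\overline{\C P^2}$. After further sums with $S^2\times S^2$, the manifold $W$ is smoothable~\cite[Sections 8.6 and 10.2]{FQ}. Regluing the neighborhood of $\Sigma$ gives a smooth pair. Each new summand is simply connected and has a form of rank two with a primitive isotropic vector. We add these vectors to the isotropic family.

We may also perform surgery on a circle $\gamma\subset W$ with $\phi(\gamma)=0$. This preserves $H_1(V)=0$ and the existence of $\phi$, and raises $\beta_2(V)$ by two. Represent the isotropic family and its duals in $H_2(V)$ away from $\gamma$, and add the belt sphere of the surgery to the family. This sphere has trivial normal bundle and misses all these representatives. It has a dual class, because $\gamma$ is null-homologous in $V$. The enlarged family pairs unimodularly with the enlarged set of duals, so the cobordism remains $0.5$-solvable.

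We now use the standard rearrangement of critical levels; compare~\cite{BP}. Take a Morse function on $V$ with no critical points of index $0$ or $4$, which is generic with respect to $\Sigma$. Births and $1$-handles are attached near finite sets, so by general position they can be moved to the bottom, with the births first. Dually, the $3$-handles and the deaths can be moved to the top.

For each $1$-handle, choose a circle in the level just above the $1$-handles which misses $\Sigma$, runs once over this handle and misses the others. Adding meridians, we arrange that $\phi$ vanishes on it. Surgery on this circle inserts a $2$-handle along it, and a second one along its $0$-framed meridian. The first of these cancels the $1$-handle inside $W$. In this way we remove all $1$-handles, and dually all $3$-handles.

Between the births and the deaths, there remain $2$-handles, saddles and double points. Seen from below or from above, each is supported near a circle or an arc. By general position, they can all be put in one level.
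\end{proof}

\subsection{Proof of the main theorem}\label{sub:ProofMain}
Let $(V,\Sigma)$ be in normal form. Let $Y\subset X_K$ be the complement of the solid tori and balls supporting the operations of the middle part. It is also a submanifold of $X_{K'}$. It is connected and contains meridians of all colors, so $\wt Y$ is connected. Denote by $C_j^*\subset X_{K'}$ the belt circle of the $2$-handle attached along $C_j$. The core and cocore of this handle define classes $c_j,c_j^*\in H_2(V,\partial V)$.

\begin{lemma}\label{lem:Curves}
Given an isotropic family $l_1,\dots,l_r$, there is a framed link $u=u_1\cup\dots\cup u_r\subset Y$ with the following properties.
\begin{enumerate}
\item In both $\wt X_K$ and $\wt X_{K'}$, the $u_i$ have closed null-homologous lifts and the equivariant linking matrix of $u$ is zero.
\item We have $\lk(u_i,C_j)=\pm\, l_i\cdot c_j$ in the lower sphere, and $\lk(u_i,C_j^*)=\pm\, l_i\cdot c_j^*$ in the upper sphere.
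\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_0\subset W$ be the exterior of the middle part, and consider its subspace
\[ Z=X_K\cup(Y\times I)\cup X_{K'}. \]
The rest of $W_0$ has one piece for each operation. For a $2$-handle, this piece is a $4$-ball attached along its whole boundary. For a band move or a crossing change, it is the exterior in $D^4$ of the cone on an unknot or on a Hopf link. It is attached along the exterior of this link in $S^3$, onto which it deformation retracts. Finally, $W$ is obtained from $W_0$ by attaching one $3$-handle for each birth and each death. It follows that $H_2(\wt Z)\to H_2(\wt W)$ is onto.

Lift $l_i$ to $H_2(\wt Z)$. Its Mayer-Vietoris boundary in $H_1(\wt Y)$ is represented by a loop $\wt u_i$. We may assume that these loops project to a link $u\subset Y$, and we frame it arbitrarily. Then $l_i$ is represented by a cycle made of $\wt u_i\times I$ and of chains $F_i$ in $\wt X_K$ and $F_i'$ in $\wt X_{K'}$ bounded by $\wt u_i$. In particular, $\wt u_i$ is null-homologous at both ends.

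To compute $\lambda(l_i,l_j)$, represent $l_j$ using the push-off $\wt u_j^{\,+}$, and push its two end chains further into the collars of $X_K$ and $X_{K'}$ than those of $l_i$. The only intersections are then between $\wt u_i\times I$ and translates of the end chains of $l_j$, and the two ends contribute with opposite signs. Thus $\lambda(l_i,l_j)=0$ says that the equivariant linking matrices of $u$ in $X_K$ and in $X_{K'}$ are equal.

As $\wt Y$ is connected, crossing changes of $u$ in $Y$ realize all signs and labels. Every hermitian matrix over $\Lambda$ is a sum of terms~\eqref{eq:Change} and of a diagonal integer matrix. So crossing changes in $Y$ and changes of framing make both matrices vanish. They do not alter the classes of the $\wt u_i$ in $H_1(\wt Y)$, so the $l_i$ still have representatives of the above form. This proves (1).

Project these representatives to $V$. The core of the $j$-th handle meets only the pushed-in chain $F_i$, algebraically $\pm\lk(u_i,C_j)$ times. Likewise, the cocore meets only $F_i'$. This proves (2).
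\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:Normal}, we may assume that $(V,\Sigma)$ is in normal form. Let $l_1,\dots,l_r$ be an isotropic family with $2r=\beta_2(V)$, and choose $d_1,\dots,d_r\in H_2(V)$ with $l_i\cdot d_j=\delta_{ij}$. The $l_i$ and $d_j$ have a unimodular intersection matrix, so they form a basis of $H_2(V)$. We slide the $2$-handles over each other, away from $K$ and from the other operations, so that they represent this basis. Write $C=A\cup B$, where the handle along $A_j$ represents $d_j$ and the handle along $B_j$ represents $l_j$. Let $B^*\subset X_{K'}$ consist of the belt circles of the latter handles, framed so that surgery on $B^*$ undoes the surgery on $B$.

Take $u$ as in Lemma~\ref{lem:Curves}. Then $\lk(u_i,A_j)=\pm\delta_{ij}$ in the lower sphere and $\lk(u_i,B_j^*)=\pm\delta_{ij}$ in the upper one. The map $\phi$ vanishes on $A_j$ and $B_j^*$, since they bound discs in $W$. Hence both $(K,u,A)$ and $(K',u,B^*)$ satisfy the hypotheses of Proposition~\ref{prop:Cancel}.

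Surgery on the lower sphere along $u\cup A$ and surgery on the upper sphere along $u\cup B^*$ give the same homology sphere $N$. Let $K_1,K_1'\subset N$ be the images of $K$ and $K'$. They are related by the band moves and crossing changes of the normal form. By Proposition~\ref{prop:Cancel}, they are null-equivalent to links $K_2,K_2'\subset S^3$ which are smoothly concordant to $K$ and $K'$, respectively.

Read downwards, the band moves attach bands to $K'=L'\sqcup O'$. Consider the graph whose vertices are the components of $K'$ and whose edges are these bands. Every component of every $\Sigma_i$ meets $L'$, so this graph has a spanning forest with exactly one component of $L'$ in each tree. The bands of the forest, the deaths and $L'\times I$ form a collar of $L'$ in $\Sigma$. Let $J_0\subset N$ be obtained from $K_1'$ by the band moves in the forest. It is also obtained from $K_1$ by the other band moves and all the crossing changes.

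Isotope the handlebodies of the null moves from $K_1$ to $K_2$ off the bands and the crossing arcs. The latter operations can then be performed on $K_2$, and they give a link $J\subset S^3$. They do not change linking numbers with cycles in the handlebodies, so $J$ is null-equivalent to $J_0$. The births, the concordance from $K$ to $K_2$ and these operations form a smooth colored cobordism $\Sigma'\subset S^3\times I$ from $L$ to $J$. It is homeomorphic to $\Sigma$ with a collar removed, and hence to $\Sigma$.

In the same way, the bands of the forest turn $K_2'$ into a link $J'\subset S^3$ which is null-equivalent to $J_0$. These bands, the concordance from $K_2'$ to $K'$ and the deaths form a smooth concordance from $J'$ to $L'$. By Proposition~\ref{prop:S}, the links $J$ and $J'$ are S-equivalent.

For the converse, stack $\Sigma'$, the annuli given by Lemma~\ref{lem:Easy}, and the concordance.
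\end{proof}

\subsection{Applications}\label{sub:Applications}
We now deduce the corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:Optimal}]
Colored cobordisms in $S^3\times I$ are $0.5$-solvable, so $d$ is a Seifert bound by Lemmas~\ref{lem:Compare} and~\ref{lem:Easy}. Let $\delta$ be any Seifert bound, and apply Theorem~\ref{thm:Main} to a cobordism realizing $d(L,L')$. We obtain
\[ \delta(L,L')\le\delta(L,J)+\delta(J,J')+\delta(J',L')\le\|\Sigma'\|=d(L,L').\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Classification}]
If $d(L,L')=0$, then Theorem~\ref{thm:Main} gives (2). By Proposition~\ref{prop:S}, (2) implies (3). By the same proposition and Lemma~\ref{lem:Easy}, (3) implies $d(L,L')=0$. For ordered links, this equality is equivalent to (1) by Lemma~\ref{lem:Compare}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Invariants}]
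The three conclusions are transitive relations, and they hold for concordant links by~\cite[Theorems B and C]{Kim} and~\cite[Theorem 5.2]{CFP}. By Corollary~\ref{cor:Classification}, it remains to treat a doubled delta move from $L$ to $L'$. This is a null move, so it preserves the Alexander module and the Blanchfield form. This proves (1) and (2).

For (3), we use the description in~\cite[Section 2 and the proof of Theorem 5.2]{CFP}. One forms a closed manifold $M_L$ over $\Z^\mu$ by gluing to $X_L$ a plumbed manifold which depends only on the linking numbers. The extended signature is minus the rho invariant $\rho_\omega(M_L)$, and the extended nullity is $\dim H_1(M_L;\C^\omega)$, in both cases up to a term depending only on $\omega$ and the linking numbers. A null move preserves the linking numbers and $H_1(M_L;\C^\omega)$, by the argument of Section~\ref{sub:Null}.

Attaching the six $2$-handles of Lemma~\ref{lem:Easy} to $M_L\times I$ gives a cobordism $Z$ over $\Z^\mu$ from $M_L$ to $M_{L'}$. A class in $H_2(Z;\C^\omega)$ is orthogonal to $l_i$ exactly when its coefficient on the handle hooking the $i$-th ring vanishes. Modulo the image of $H_2(M_L;\C^\omega)$, which lies in the radical, the span of $l_1,l_2,l_3$ is therefore its own orthogonal complement. Hence $\sign_\omega Z=0$ for every $\omega\in(S^1)^\mu$, including the trivial character. The rho invariants of the two ends differ by $\sign Z-\sign_\omega Z$ \cite[Theorem 2.4]{APS}, so they agree.
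\end{proof}

Finally, we show that no bound depending only on the functions $\sigma$ and $\eta$ can replace $d$.

\begin{example}\label{ex:Gap}
Let $\mu=1$ and $\F=\F_2(t)$, and set $\nu(L)=\dim H_1(X_L;\F)$. This is an invariant of S-equivalence. For a colored cobordism $\Sigma\subset S^3\times I$, put $b=\dim H_1(W;\F)$. Lemma~\ref{lem:Rank} shows that $\nu(L)$ and $\nu(L')$ both lie between $b$ and $b+\|\Sigma\|$. So $|\nu(L)-\nu(L')|$ is a Seifert bound.

Now let $L$ and $L'$ bound connected planar surfaces with Seifert matrices $I_n$ and $2I_n$. Both links have signature $n$ and nullity $0$ on all of $\T^1$. However, $\nu(L)=0$ and $\nu(L')=n$, so Corollary~\ref{cor:Optimal} gives $d(L,L')\ge n$.
\end{example}

\end{document}
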